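\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\pre}{\preccurlyeq}

\title{On the last letter of lexicographic representatives\\ in braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among the positive braids of length $k$ on $n+1$ strands, consider those whose
maximal lexicographic representative ends with the first generator. Flores and
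Gonz\'alez-Meneses proved that their proportion tends, as $k$ grows, to a number
$P_{n,1}>\frac18$. We give a short proof, in which one injection on words
replaces the analysis of the minimal automaton. It yields the better bound
$P_{n,1}\geq\frac{3}{16}$.
\end{abstract}

\section{Introduction}\label{S:intro}

For $n\geq 1$, let
$$
A_n=\left\langle a_1,\ldots,a_n \ \left|\ \begin{array}{cl}
a_ia_j=a_ja_i & \mbox{if } |i-j|>1\\
a_ia_ja_i=a_ja_ia_j & \mbox{if } |i-j|=1
\end{array}\right.\right\rangle
$$
be the monoid of positive braids on $n+1$ strands. The words representing a given
braid have the same length, so one of them is the greatest for the lexicographic
order with $a_1<\cdots<a_n$. These greatest words form a language $\cL_n$. We
write $\alpha_k$ for the number of words of length $k$ in $\cL_n$, and $e_k$ for
the number of those that end with $a_1$. The growth rate of $A_n$ is
$\lambda_n=\lim_k\alpha_k^{1/k}$.

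Up to reversing the order of the generators, this language was described through
a Gr\"obner--Shirshov basis by Bokut, Fong, Ke and Shiao~\cite{BFKS}, and its
minimal automaton was found by Gebhardt and Gonz\'alez-Meneses~\cite{GG}. Flores
and Gonz\'alez-Meneses~\cite[Theorem~5.4]{FG1} proved that
$P_{n,1}=\lim_k e_k/\alpha_k$ is greater than $\frac18$ for every $n$, and used
this estimate in~\cite{FG2} to compute the limit of the numbers $\lambda_n$. Their
proof classifies the states of the automaton, determines its recursive structure,
and compares the coordinates of a Perron--Frobenius eigenvector on a partially
ordered family of subgraphs. (The classification also gives a formula for the
number of states, a separate result which we do not discuss.)

We prove the following, including the existence of the limit.

\medskip\noindent
{\bf Theorem~\ref{T:main}.} {\it For every $n\geq1$ the limit
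$P_{n,1}=\lim_{k\to\infty}e_k/\alpha_k$ exists, and
$P_{n,1}\geq\frac3{16}>\frac18$. For $n\geq 2$ one has, more precisely,
$P_{n,1}\geq(\lambda_n-1)/\lambda_n^2$.}
\medskip

The reason is easy to state. If a word of $\cL_n$ cannot be followed by $a_1$,
then it has the form $u\,a_1a_2\,y$, where $y$ involves only $a_3,\ldots,a_n$.
Delete this $a_2$ and lower by one all indices in $y$. The result is a shorter word
of $\cL_n$, which determines the original one. Therefore
$$
   e_{k+1}\geq \alpha_k-\alpha_{k-1},
$$
and the bound follows on passing to the limit.

The only outside results in the proof are the basic divisibility properties of
$A_n$, Fekete's lemma and the discrete renewal theorem. Several of the ideas have
earlier sources. Proposition~\ref{P:obstructions} is a weak form of
\cite[Theorem~4.2]{BFKS}, close also to the description of forbidden prefixes
in~\cite{GG}; we prove it directly. Our injection was suggested by the comparison
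of shifted subgraphs in~\cite{FG1}, and Lemma~\ref{L:gluing} expresses a feature
of the automaton found there: reading $a_1a_1$ always leads to the same state. The
bound $\lambda_n\leq4$ is known~\cite{VNB,BI}, and the decomposition of words at
the end of the proof of Lemma~\ref{L:sums} appears in~\cite[Section~6]{FG2}.

Section~\ref{S:language} finds the shape of the minimal words outside $\cL_n$.
Section~\ref{S:last} deduces the inequality above, and Section~\ref{S:asymptotic}
passes to the limit.

\section{The language}\label{S:language}

We fix $n\geq2$ and write $\cL=\cL_n$. Given two words, $u\equiv v$ means that they
represent the same braid, and $u\pre v$ means that $us\equiv v$ for some word $s$.
The terms \emph{prefix}, \emph{suffix} and \emph{factor} always refer to blocks of
consecutive letters in a word. For $i\leq l$ we put
$a_{[i,l]}=a_ia_{i+1}\cdots a_l$. If $y$ does not contain $a_1$, then $y^-$ denotes
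the word obtained by lowering all its indices by one.

We use the following classical facts~\cite{Gar,BS}. The monoid $A_n$ is
cancellative, and any two elements have a least common multiple $u\vee v$ with
respect to $\pre$. For distinct generators, $a_i\vee a_j$ is $a_ia_j$ if
$|i-j|>1$, and $a_ia_ja_i$ if $|i-j|=1$.

Three properties of $\cL$ are immediate from its definition.
\begin{itemize}
\item Every factor of a word of $\cL$ lies in $\cL$.
\item A word $a_ia_j$ with $j\geq i+2$, which we call a \emph{jump}, is not in
$\cL$. So along a word of $\cL$ the index rises by at most one at each step.
\item If $y\in\cL$ does not contain $a_1$, then $y^-\in\cL$. Indeed, equivalent
words involve the same letters, and the relations are invariant under translation
of the indices.
\end{itemize}

\begin{definition}
An \emph{obstruction} is a word which is not in $\cL$, but all of whose proper
factors are in $\cL$.
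\end{definition}

Thus a word lies in $\cL$ if and only if none of its factors is an obstruction.

\begin{proposition}\label{P:obstructions}
An obstruction which is not a jump has the form
$$
   a_ia_{i+1}\;y\;a_{[i,l]},
$$
where $l\geq i$ and $y$ is a possibly empty word in $a_{i+1},\ldots,a_n$. If
$l=i$, then $y$ does not contain $a_{i+1}$.
\end{proposition}

\begin{proof}
Let $m=a_iz$ be such an obstruction. Then $z\in\cL$, and $m$ contains no jump. By
cancellation, $m$ is the greatest of its equivalent words that begin with $a_i$.
As $m\notin\cL$, we must have $a_j\pre m$ for some $j>i$. Hence
$a_i\vee a_j\pre a_iz$, which gives $a_j\pre z$. Since $z\in\cL$, its first letter
has index at least $j$. There are no jumps, so $j=i+1$ and $m=a_ia_{i+1}z'$.
Cancelling in $a_ia_{i+1}a_i\pre m$, we obtain $a_i\pre z'$.

Write $z'=yv$, where $y$ is the longest prefix of $z'$ in the letters
$a_{i+1},\ldots,a_n$. The relations give $a_p\,a_{[i,n]}\equiv a_{[i,n]}\,a_{p-1}$
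for $i<p\leq n$, so $y\,a_{[i,n]}\equiv a_{[i,n]}\,y^-$ is a common multiple of $y$
and $a_i$. Therefore $y\vee a_i\equiv ys$ with $s\pre a_{[i,n]}$. No relation
applies to the word $a_{[i,n]}$, so $s$ is one of its prefixes, and $s$ is not
empty because $a_i$ does not occur in $y$. Thus
$$
   y\vee a_i\equiv y\,a_{[i,l]}\qquad\mbox{for some } l\geq i.
$$
From $a_i\pre yv$ we now get $a_{[i,l]}\pre v$. As $v\in\cL$, it is
lexicographically at least as large as some word beginning with $a_{[i,l]}$. But
the first letter of $v$ has index at most $i$, and $v$ has no jumps. So $v$ itself
begins with $a_{[i,l]}$. The prefix $a_ia_{i+1}\,y\,a_{[i,l]}$ of $m$ is a multiple
of $a_ia_{i+1}a_i\equiv a_{i+1}a_ia_{i+1}$, so it is not in $\cL$. By minimality,
it equals $m$.

Finally, suppose that $l=i$ and that $y$ contains $a_{i+1}$. In the word $ya_i$
there is exactly one $a_i$, there is no smaller letter, and every $a_{i+1}$ lies to
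the left of $a_i$. The relation $a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}$ cannot be applied
to such a word, and the other relations preserve these properties. So no word
equivalent to $ya_i$ begins with $a_i$, contradicting $a_i\pre y\,a_{[i,l]}=ya_i$.
\end{proof}

We will mostly need the case $i=1$:
\begin{itemize}
\item[$(*)$] \emph{An obstruction which contains $a_1$ and is not a jump contains
$a_1$ exactly twice. The two occurrences are not adjacent, and the second one
starts a suffix $a_{[1,l]}$.}
\end{itemize}

\section{Words ending with the first generator}\label{S:last}

Let $\cE$ be the set of words of $\cL$ that end with $a_1$.

\begin{lemma}\label{L:gluing}
If $u\in\cE$, and $v\in\cL$ begins with $a_1$, then $uv\in\cL$.
\end{lemma}

\begin{proof}
An obstruction in $uv$ would lie neither in $u$ nor in $v$, so it would have the
factor $a_1a_1$. This is impossible for a jump, and is excluded by $(*)$ otherwise.
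\end{proof}

The next result is the heart of the proof. We set $\alpha_{-1}=0$.

\begin{proposition}\label{P:injection}
For every $k\geq0$, one has $e_{k+1}\geq\alpha_k-\alpha_{k-1}$.
\end{proposition}

\begin{proof}
Exactly $e_{k+1}$ words $w\in\cL$ of length $k$ satisfy $wa_1\in\cL$. It suffices
to map the other ones injectively to words of $\cL$ of length $k-1$.

Let $w\in\cL$ with $wa_1\notin\cL$. Some suffix of $wa_1$ is an obstruction. It
ends with $a_1$, so by Proposition~\ref{P:obstructions} it is $a_1a_2\,y\,a_1$,
where $y$ is a word in $a_3,\ldots,a_n$. We can then write
$$
   w=u\,a_1a_2\,y,\qquad\mbox{and define}\qquad w'=u\,a_1\,y^-.
$$
Since $y^-$ does not contain $a_1$, we recover $w$ by locating the last $a_1$ in
$w'$. It remains to check that $w'\in\cL$.

Both $ua_1$ and $y^-$ are in $\cL$. The word $y$ is empty or begins with $a_3$, so
$y^-$ is empty or begins with $a_2$, and $w'$ has no jumps. Any obstruction in $w'$
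must contain the last $a_1$ of $w'$. By $(*)$, it therefore consists of a suffix of
$u$ followed by a prefix $a_{[1,l]}$ of $a_1y^-$. But if $a_1y^-$ begins with
$a_{[1,l]}$, then $a_1a_2y$ begins with $a_{[1,l+1]}$, and in particular with
$a_{[1,l]}$. The same obstruction would then occur in $w$, which is impossible.
\end{proof}

\section{Asymptotic properties}\label{S:asymptotic}

Since $\cL$ is closed under taking factors, $\alpha_{k+l}\leq\alpha_k\alpha_l$. By
Fekete's lemma, the limit $\lambda_n$ exists and $\alpha_k\geq\lambda_n^k$ for all
$k$. We put $r=1/\lambda_n$.

\begin{lemma}\label{L:growth}
One has $\sqrt2\leq\lambda_n\leq4$. In particular, $\frac14\leq r\leq\frac34$.
\end{lemma}

\begin{proof}
No relation applies to a product of blocks $a_1a_1$ and $a_2a_2$, so
$\alpha_{2k}\geq2^k$. If $a_{i_1}\cdots a_{i_k}$ has no jumps, then the integers
$2p-i_p$, for $p=1,\ldots,k$, are strictly increasing. They form a subset of
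$\{2-n,\ldots,2k-1\}$ which determines the word, so $\alpha_k\leq2^{2k+n-2}$.
\end{proof}

For a set of words $\mathcal X$, let $\mathcal X_k$ be its subset of words of
length $k$, and let $\mathcal X(t)=\sum_k|\mathcal X_k|\,t^k$. The series $\cL(t)$
has radius of convergence $r$. We will use three subsets of $\cL$:
\begin{itemize}
\item $\cN$, the words without the factor $a_1a_1$;
\item $\cB$, the words of $\cN$ that begin with $a_1$;
\item $\cF=\cB\cap\cE$, the words of $\cN$ that begin and end with $a_1$.
\end{itemize}
Cutting a word of $\cL\setminus\cN$ in the middle of its last factor $a_1a_1$
produces a pair in $\cE\times\cB$. By Lemma~\ref{L:gluing} this is a bijection, and
the word lies in $\cE$ exactly when its second piece lies in $\cF$. Hence
\begin{align}
   \cL(t)&=\cN(t)+\cE(t)\,\cB(t),\label{E:L}\\
   \cE(t)&=(\cN\cap\cE)(t)+\cE(t)\,\cF(t).\label{E:E}
\end{align}

\begin{lemma}\label{L:sums}
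One has $\cB(r)\leq\dfrac1{r(1-r)}$, \ $\cF(r)\leq1$ \ and \ $\cN(r)<\infty$.
\end{lemma}

\begin{proof}
For $0<t<r$, all the series above are finite and $\cE(t)>0$.
Proposition~\ref{P:injection} gives $\cE(t)\geq t(1-t)\cL(t)$. So \eqref{E:L}
implies $\cB(t)\leq\frac{1}{t(1-t)}$, while \eqref{E:E} implies $\cF(t)\leq1$.
Letting $t$ increase to $r$ proves the first two claims.

Now cut a word $w\in\cN$ before each letter that is smaller than all the previous
ones. This gives $w=w_n\cdots w_1$, where $w_i$ is either empty, or begins with
$a_i$ and has no smaller letter. The piece $w_1$ is empty or in $\cB$. For
$i\geq2$, lower the indices of $w_i$ by $i-2$ and write $a_1$ in front. The
resulting word has no jumps, contains $a_1$ only once, and lies in $\cL$ after
removing that letter. By $(*)$ it belongs to $\cB$. Therefore
$\cN(r)\leq(1+\cB(r))\,(\cB(r)/r)^{n-1}<\infty$.
\end{proof}

We recall the discrete renewal theorem, in the form that we need.

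\begin{theorem}[{\cite{EFP}, \cite[Chapter XIII, \S10]{Fel}}]\label{T:renewal}
Let $(f_k)_{k\geq1}$ and $(d_k)_{k\geq0}$ be sequences of nonnegative numbers with
$f_1>0$, $\sum f_k\leq1$ and $\sum d_k<\infty$. Then the sequence defined by
$x_k=d_k+\sum_{j=1}^kf_jx_{k-j}$ converges to a finite limit.
\end{theorem}

\begin{theorem}\label{T:main}
For every $n\geq1$ the limit $P_{n,1}=\lim_{k\to\infty}e_k/\alpha_k$ exists, and
$P_{n,1}\geq\frac3{16}>\frac18$. For $n\geq2$ one has, more precisely,
$P_{n,1}\geq(\lambda_n-1)/\lambda_n^2$.
\end{theorem}

\begin{proof}
Clearly $P_{1,1}=1$, so let $n\geq2$. By \eqref{E:E}, the numbers $x_k=e_kr^k$
satisfy the recurrence of Theorem~\ref{T:renewal}, with $f_k=|\cF_k|\,r^k$ and
$d_k=|(\cN\cap\cE)_k|\,r^k$. Its hypotheses hold by Lemma~\ref{L:sums}, and because
$a_1\in\cF$. So $x_k$ tends to a finite limit $c$. By \eqref{E:L},
Lemma~\ref{L:sums} and dominated convergence,
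$$
   \alpha_kr^k=|\cN_k|\,r^k+\sum_{j=1}^k|\cB_j|\,r^j\,x_{k-j}
   \ \longrightarrow\ c\;\cB(r).
$$
Since $\alpha_kr^k\geq1$, we have $c>0$. Hence $e_k/\alpha_k$ converges, and
Lemmas~\ref{L:sums} and~\ref{L:growth} give
$$
   P_{n,1}=\frac1{\cB(r)}\ \geq\ r(1-r)=\frac{\lambda_n-1}{\lambda_n^2}
   \ \geq\ \frac3{16}. \qedhere
$$
\end{proof}

For instance, if $n=2$ then $\cB$ consists of the words $a_1a_2^m$ with $m\geq0$
and $a_1a_2^ma_1$ with $m\geq2$. So $\cB(t)=(t+t^4)/(1-t)$. Here $\lambda_2$ is the
golden ratio, which gives $\cB(r)=2$ and $P_{2,1}=\frac12$, as computed
in~\cite{FG1}.

We can also improve the bound $\frac1{32}$ of \cite[Corollary~5.5]{FG1}, which
concerns the words of $\cL$ admitting the same continuations as $a_1$.

\begin{corollary}
The proportion of words of length $k$ in $\cL$ that end with $a_1a_1$ tends to
$P_{n,1}/\lambda_n\geq\frac3{64}$. If $w$ is such a word and $v$ is any word, then
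$wv\in\cL$ if and only if $a_1v\in\cL$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:gluing} there are $e_{k-1}$ such words, and
$e_{k-1}/\alpha_k\to r/\cB(r)$. The second claim follows from the same lemma,
since $\cL$ is closed under taking factors.
\end{proof}

\begin{remark}
The sequence $\lambda_n$ increases to $3.233636\ldots$, by~\cite{FG2}. With this
further input, Theorem~\ref{T:main} gives $P_{n,1}>0.2136$ for all $n$. The bound
obtained in~\cite{FG1} from the same input is $0.1546$.
\end{remark}

\end{document}
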